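\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\MV}{\operatorname{MV}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ini}{\operatorname{in}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[A sparse and explicit \L ojasiewicz inequality]
{A Sparse \L ojasiewicz Inequality\\ with Explicit Constants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Given a finite family $f_i: i\in I$ of real polynomials in $n$ variables, put
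$$
\Phi(x):=\max_i f_i(x),\qquad S:=\{x\in\R^n \mid \Phi(x)\le 0\},
\qquad \rho(x):=\min\{1,\dist(x,S)\}.
$$
Distances refer to the norm $\|x\|=\max_l|x_l|$, and $\rho=1$ if $S$ is empty.
It goes back to \cite{hor, loj} that on every bounded set there is an inequality
$$
\Phi(x)\ge C\cdot\rho(x)^L\quad\text{for }x\notin S.
$$
One wants to bound the exponent $L$ and, when the coefficients are integers,
also the constant $C>0$. Such bounds are usually given in terms of the largest
degree. The standard example already suggests that a finer invariant is needed.

\begin{exmp}\label{chain}
Take the polynomials $\pm(x_{l+1}-x_l^{d_l})$ for $l<n$ and $\pm x_n^{d_n}$.
Then $S=\{0\}$, and the curve $(t,t^{d_1},t^{d_1d_2},\dots)$ shows that
$L\ge d_1\cdots d_n$. If we adjoin $1-Hx_1$, then $S$ becomes empty, and
$t=1/H$ shows that $C\le H^{-d_1\cdots d_n}$. The number $d_1\cdots d_n$ is
the normalized volume of the simplex spanned by $0$ and the exponents. It can
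be much smaller than $(\max d_l)^n$.
\end{exmp}

Write $B(n):=\binom{n}{\lfloor n/2\rfloor}$. Our starting point is the
following theorem of Koll\'ar, which built on the treatment of a single
polynomial in \cite{gwo}.

\begin{thm}\cite{kol}\label{kollar}
Suppose that $\deg f_i\le d$. If $\Phi$ is positive on a punctured
neighborhood of $0$, then $\Phi(x)\ge C\|x\|^{B(n-1)d^n}$ near $0$ for some
$C>0$. If $\Phi$ is positive outside a compact set, then
$\Phi(x)\ge C\|x\|^{-B(n-1)d^n}$ near infinity for some $C>0$.
\end{thm}

Koll\'ar asked whether the factor $B(n-1)$ can be dropped. For arbitrary $S$,
\cite{ks} gives the exponent $d(6d-3)^{n-1}$ for systems of equations, and
\cite{lmp} gives $(d+1)(3d)^{n+|I|-1}$ for systems of inequalities. The
constant was studied in \cite{sol} and \cite{bm}, for the more general
inequality between two semi-algebraic functions. For coefficients of bit size
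$\tau$, the result of \cite{bm} has exponent $(8d)^{2(n+7)}$ and
$\log(1/C)\le\tau\min\{d^{O(n^2)},d^{O(n\log d)}\}$.

In this note we replace $d^n$ in (\ref{kollar}) by a mixed volume of Newton
polytopes, and we make all the constants explicit. No genericity is assumed.
For every choice of polytopes, up to dilation, both the exponent and the
dependence of $\log(1/C)$ on the size of the coefficients are optimal up to
factors depending only on $n$. For nondegenerate systems we also remove the
factor $B(n-1)$.

\begin{defn}\label{def.V}
Let $\Delta$ be the simplex with vertices $0,e_1,\dots,e_n$. Mixed volumes are
normalized by $\MV(\Delta,\dots,\Delta)=1$. Let $A_i\subset\Z^n$ consist of the
exponents of $f_i$ and the vertices of $\Delta$, and let $P_i$ be its convex
hull. Set
$$
V:=\max_{i_1,\dots,i_n\in I}\MV(P_{i_1},\dots,P_{i_n}),\qquad
N:=B(n-1)V,\qquad T:=\max_i|A_i|,
$$
where the indices may repeat. Let $d\ge1$ be a bound for the degrees of the $f_i$.

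If a polytope $P$ contains every $P_i$, then $V\le n!\vol(P)$. In particular
$V\le d^n$. If the degrees in $x_l$ are at most $d_l\ge 1$, then
$V\le n!\,d_1\cdots d_n$.
\end{defn}

\begin{thm}[Sparse effective \L ojasiewicz inequality]\label{main}
There is a constant $C>0$ with the following properties.
\begin{enumerate}
\item If $\Phi$ is positive on a punctured neighborhood of $0$, then
$$\Phi(x)\ge C\|x\|^{N}\quad\text{for }0<\|x\|\le C.$$
\item If $\Phi$ is positive outside a compact set, then
$$\Phi(x)\ge C\|x\|^{-N}\quad\text{for }\|x\|\ge 1/C.$$
\item With no assumption on $\Phi$,
$$\Phi(x)\ge C\left(\frac{\rho(x)}{1+\|x\|}\right)^{N}
\quad\text{for every }x\in\R^n\setminus S.$$
\end{enumerate}
If the coefficients of the $f_i$ are integers of absolute value at most
$H\ge1$, then one can take
$$
C=(6dT^5H)^{-(2n+3)N}.
$$
\end{thm}

Neither $N$ nor this value of $C$ involves the number of polynomials. Even for
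dense polynomials we get $\log(1/C)=O\bigl(n2^nd^n(\log H+n\log 2d)\bigr)$.

The next result shows that (\ref{chain}) has an analog for polytopes of any shape.

\begin{thm}\label{sharp}
Let $n\ge2$, let $P_1,\dots,P_n\subset\R^n_{\ge0}$ be lattice polytopes
containing $\Delta$, and put $M:=\MV(P_1,\dots,P_n)$. For all large $m$ there
are $f_i\in\Z[x]$, with exponents in $mP_i$, such that $\max_i|f_i|$ has an
isolated zero at the origin and vanishes along a smooth arc through it to order
$$
L\ge\bigl(1-O(1/m)\bigr)\,m^nM.
$$
If $P_1=\dots=P_n$, then such $f_i$ exist for every $m\ge n$, with
$L\ge\bigl(1-\frac{n-1}{m}\bigr)m^nM$.

Moreover, for the family $\pm f_1,\dots,\pm f_n,\,1-Hx_1$, the best constant in
{\rm(\ref{main}.3)} is $O(H^{-L})$ as $H\to\infty$.
\end{thm}

\begin{defn}\label{def.nondeg}
For $K\subset\{1,\dots,n\}$ let $f^K$ be obtained from $f$ by setting $x_l=0$
for $l\notin K$. For $w\in\Q^K$ let $\ini_wf^K$ be the sum of the terms of
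$f^K$ of lowest $w$-weight. Call the family $(f_i)$ {\it nondegenerate} if the
following holds for all $K$, $w$ and $a\in(\R^*)^K$: the nonzero forms
$\ini_wf_i^K$ that vanish at $a$ have linearly independent gradients at $a$.
If both $f$ and $-f$ belong to the family, they are counted only once.

This is a real form of the condition of \cite{kho}. It holds in the first
system of (\ref{chain}). By Sard's theorem it holds for general coefficients,
whatever monomials are prescribed.
\end{defn}

\begin{thm}\label{nondeg}
For a nondegenerate family, {\rm(\ref{main}.1)} and {\rm(\ref{main}.2)} hold
with $N$ replaced by $V$, for some $C>0$. In particular they hold with the
exponent $d^n$, and this is best possible.
\end{thm}

\begin{rem}
We do not determine the best factor in front of $V$ for degenerate families.
By (\ref{main}) and (\ref{sharp}) it lies between $1$ and $B(n-1)$. When
$V=d^n$, the exponent in (\ref{main}.1--2) is the one in (\ref{kollar}).

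The proof of (\ref{main}) is closest to \cite{jpt}, where a nonzero minimum of
a dense integer optimization problem is bounded from below using a resultant of
the Lagrange equations and the height estimate of \cite{som04}. Applied to small
rational boxes, that bound would already give an inequality with exponent of
order $n2^nd^n$. Passing to the lowest term of a perturbed resultant is an idea
of \cite{can}. Volumes appear in the effective Nullstellensatz in \cite{som99},
in root separation bounds in \cite{emt}, and in counts of critical points of
general sparse systems in \cite{lmr}. Testing initial forms along an arc, as in
the proof of (\ref{nondeg}), is the usual approach to nondegenerate systems;
see \cite{fuk, dhp}.
\end{rem}

As in \cite{kol}, constraints can be absorbed into the maximum.

\begin{cor}\label{semialg}
Let $X\subset\R^n$ be given by polynomial conditions $g_j=0$, $h_k\ge0$.
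Compute $V,T,d,H$ from all the $f_i,g_j,h_k$. Then {\rm(\ref{main})} holds
with $x$ restricted to $X$, in the hypotheses and in the conclusions, and with
$S$ replaced by $S\cap X$.
\end{cor}

Proof. Let $\Psi:=\max\{f_i,\pm g_j,-h_k\}$. Then $\{\Psi\le0\}=S\cap X$, and
$\Psi=\Phi$ on $X\setminus S$. Apply (\ref{main}) to $\Psi$.\qed

\begin{say}[Plan of the proof of (\ref{main})]\label{plan}
Instead of following a curve of extremal points, we study the minimum of $\Phi$
on a variable box. For $b=(\alpha,\beta)\in\R^{2n}$ let $Q_b\subset\R^n$ be the
product of the segments joining $\alpha_l$ to $\beta_l$. Let $F=(F_i)$ run
through all families of real polynomials with exponents in the sets $A_i$, and
identify $F$ with its vector of coefficients. The function
$$
\mu(F,b):=\min_{x\in Q_b}\max_i F_i(x)
$$
is continuous. We show that it satisfies algebraic equations of degree at most
$N$ in $b$. Hence its value on a well chosen box of size $s$, if positive, is at
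least a constant times $s^N$.

Write $\|D\|_1$ for the sum of the absolute values of the coefficients of a
polynomial $D$, and put $\delta:=(2n+2)N$.
\end{say}

\begin{prop}\label{key}
There are finitely many nonzero $D_\nu\in\Z[F,b,\eta]$ such that
\begin{enumerate}
\item $\prod_\nu D_\nu(F,b,\mu(F,b))=0$ for all $F$ and $b$,
\item each $D_\nu$ has total degree at most $N$ in $b$ and at most $\delta$ in $F$,
\item $\|D_\nu\|_1\le(3dT^5)^\delta$.
\end{enumerate}
\end{prop}

This is proved in (\ref{crit}--\ref{end}). The $D_\nu$ may vanish identically
when $F$ is set equal to the given family $f$. The next lemma takes care of that.

\begin{lem}\label{spec}
Let $\mu(a,c)$ be continuous on $\R^p\times\R^q$, and let $D_\nu(a,c,\eta)$ be
finitely many nonzero real polynomials with $\prod D_\nu(a,c,\mu(a,c))\equiv0$.
Fix $a_0$, expand $D_\nu(a_0+g,c,\eta)$ in the variables $g$, and let
$R_\nu(c,\eta)\neq0$ be the coefficient of a monomial of the lowest degree that
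occurs. Then $\prod R_\nu(c,\mu(a_0,c))=0$ for every $c$.
\end{lem}

Proof. Let $D_\nu^*$ be the homogeneous part of lowest degree in $g$. Put
$a=a_0+ug$, divide by the appropriate power of $u$ and let $u\to0$. This gives
$\prod D_\nu^*(g,c,\mu(a_0,c))=0$ for all $g$. For fixed $c$, one of the factors
is therefore the zero polynomial in $g$.\qed

\begin{say}[Proof of (\ref{main}) for real coefficients]\label{real}
It is enough to prove (\ref{main}.3), since the other two parts follow after
decreasing $C$. Apply (\ref{spec}) to (\ref{key}) with $a=F$, $a_0=f$ and
$c=b$. Divide each $R_\nu$ by the largest possible power of $\eta$ and write
the result as
$$
R^0_\nu(b)+\eta R^1_\nu(b,\eta),\qquad R^0_\nu\ne0.
$$
These polynomials have degree at most $N$ in $b$. Whenever $\mu(f,b)\ne0$, one
of them vanishes at $\eta=\mu(f,b)$.

Let $x\notin S$ and $s:=\rho(x)$. Let $U\subset\R^{2n}$ be the cube defined by
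$$
s/4\le x_l-\alpha_l\le s/2,\qquad s/4\le\beta_l-x_l\le s/2.
$$
For $b\in U$ the box $Q_b$ contains $x$ and misses $S$, so
$0<\mu(f,b)\le\Phi(x)$. There are $c_1,c_2>0$, independent of $x$, such that
$$
\sup_U|R_\nu^0|\ge c_1s^N\qquad\text{and}\qquad
\sup_U\Bigl|\prod_\nu R^0_\nu\Bigr|\ge c_2\prod_\nu\sup_U|R^0_\nu|.
$$
To see this, rescale $U$ to the unit cube. The leading form of $R_\nu^0$ gets
multiplied by $(s/4)^{\deg R_\nu^0}$, so the first inequality follows from the
equivalence of norms on polynomials of degree at most $N$. The second follows
from the compactness of the unit sphere in that space.

Choose $b\in U$ maximizing $|\prod R_\nu^0|$. Then $|R_\nu^0(b)|\ge c_1c_2s^N$
for every $\nu$. Put $\eta=\mu(f,b)$. Either $\eta>1$, or for some $\nu$
$$
c_1c_2s^N\le|R^0_\nu(b)|=\eta\,|R^1_\nu(b,\eta)|\le c_3\,\eta\,(1+\|x\|)^N,
$$
with $c_3$ independent of $x$. Since $\Phi(x)\ge\eta$, this proves
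(\ref{main}.3).\qed
\end{say}

\begin{say}[Proof of (\ref{main}) for integer coefficients]\label{integer}
Put $\Theta:=(6dT^5H)^\delta$. Then $\|D_\nu\|_1(H+1)^\delta\le\Theta$, and the
constant in the theorem satisfies $C\le 6^{-N}/\Theta$.

Let $x\notin S$, $s:=\rho(x)$ and $q:=\lceil 2/s\rceil\le3/s$. Let $Q_b$ be a
cube of the grid $q^{-1}\Z^n$ containing $x$. It misses $S$, so
$0<\mu(f,b)\le\Phi(x)$. Apply (\ref{spec}) with $a_0=(f,b)$ and no variables
$c$. We find that $\mu(f,b)$ is a root of a nonzero polynomial $R(\eta)$ with
coefficients in $q^{-N}\Z$ and with $\|R\|_1\le\Theta(2+\|x\|)^N$. Comparing the
lowest term of $R$ with the others shows that every nonzero root has absolute
value at least $q^{-N}/\|R\|_1$. Hence
$$
\Phi(x)\ge\frac{(s/3)^N}{\Theta\,(2+\|x\|)^N}
\ge C\left(\frac{s}{1+\|x\|}\right)^N,
$$
which is (\ref{main}.3).

The set $\|x\|=t$ is a union of facets $Q_{tb_0}$ with $b_0\in\{\pm1\}^{2n}$.
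Fix one such $b_0$ and put $\psi(t):=\mu(f,tb_0)$. Apply (\ref{spec}) to the
polynomials $D_\nu(F,tb_0+b,\eta)$ with $a=(F,b)$, $a_0=(f,0)$ and $c=t$.
Whenever $\psi(t)\ne0$, the point $(t,\psi(t))$ is then a zero of an integer
polynomial
$$
R=R^0(t)+\eta R^1(t,\eta),\qquad R^0\neq0,\quad\deg_tR\le N,\quad
\|R\|_1\le2^N\Theta\le\tfrac1{2C}.
$$
If $0<t\le C$, the lowest term of $R^0$ dominates, so $|R^0(t)|\ge t^N/2$. Also
$|R^1(t,\eta)|\le1/(2C)$ for $|\eta|\le1$. Thus $\psi(t)\le0$ or
$\psi(t)\ge Ct^N$. By continuity the same alternative holds on all of $(0,C]$,
and the hypothesis of (\ref{main}.1) selects the second one.

If $t\ge1/C$, then $|R^0(t)|\ge1/2$, and $|R^1(t,\eta)|\le t^N/(2C)$ for
$|\eta|\le1$. Thus $\psi(t)\le0$ or $\psi(t)\ge Ct^{-N}$, and (\ref{main}.2)
follows in the same way.\qed
\end{say}

For (\ref{key}) we need a form of the Cayley trick. The notation $Q[m]$ stands
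for $m$ copies of $Q$.

\begin{lem}\label{cayley}
Let $\R^p$ be a coordinate subspace of $\R^n$. Let $Q_1,\dots,Q_k$ and
$W_1,\dots,W_a$, with $a\le p$, be polytopes in $\R^p$, each contained in the
projection of some $P_i$. Let $\widehat Q\subset\R^p\times\R^{k-1}$ be the convex
hull of $Q_1\times\{0\}$, $Q_2\times\{e_1\},\dots,Q_k\times\{e_{k-1}\}$, and put
$h:=p+k-1-a$. Then
$$
\MV\bigl(W_1,\dots,W_a,\widehat Q[h]\bigr)\le\binom{h}{k-1}V.
$$
\end{lem}

Proof. The left side is $h!$ times the coefficient of $s_1\cdots s_a$ in
$\vol(\widehat Q+\sum s_lW_l)$. Over the point of the $(k-1)$-simplex with
barycentric coordinates $\lambda$, this body has the fiber
$\sum\lambda_jQ_j+\sum s_lW_l$. The corresponding coefficient in the volume of
the fiber is
$$
\sum_{m_1+\dots+m_k=p-a}\MV\bigl(W_1,\dots,W_a,Q_1[m_1],\dots,Q_k[m_k]\bigr)
\prod_j\frac{\lambda_j^{m_j}}{m_j!}.
$$
There are $\binom h{k-1}$ terms, and each product has integral $1/h!$ over the
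simplex. It remains to see that each mixed volume in the sum is at most $V$. The
mixed volume of the projections of $P_{i_1},\dots,P_{i_p}$ equals the mixed
volume in $\R^n$ of these polytopes and of the segments $[0,e_l]$ in the $n-p$
omitted directions. The segments lie in every $P_i$, so the claim follows by
monotonicity.\qed

\begin{say}[The critical equations]\label{crit}
Assume that no coordinate of $b$ is zero. Let $x\in Q_b$ be a point where the
minimum $\eta=\mu(F,b)$ is attained. Divide its coordinates into three groups:
those that are zero, those equal to $\alpha_l$ or $\beta_l$, and the rest. Call
the second group $z=(z_1,\dots,z_e)$ and the third $y=(y_1,\dots,y_r)$. From now
on the variables of the first group are set to zero. Let $A_j'\subset\Z^{e+r}$ be
the part of $A_j$ that survives.

The gradients with respect to $y$ of the $F_j$ with $F_j(x)=\eta$ are linearly
dependent, since otherwise all these $F_j$ could be decreased at once. Choose a
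minimal dependent subset and number it $F_1,\dots,F_k$. Then $k\le r+1$, and there
are nonzero $\lambda_j$, with $\lambda_1=1$, such that
\begin{equation}\tag{$*$}
F_j(z,y)-\eta=0\quad(1\le j\le k),\qquad
\sum_{j=1}^k\lambda_j\,y_l\frac{\partial F_j}{\partial y_l}(z,y)=0
\quad(1\le l\le r).
\end{equation}
If $k=r+1$, we discard the variables $\lambda_j$ and the second group of
equations. In both cases the number of equations equals the number of unknowns
$(\eta,y,\lambda)$.

The {\it type} of $x$ consists of the division of the coordinates, the choice of
endpoints for $z$, and the chosen subset of $I$. There are finitely many types,
and we construct one polynomial $D$ for each.

Fix a type. Consider the complex solutions $(F,z,\eta,y,\lambda)$ of $(*)$ in
which all coordinates of $z,y,\lambda$ are nonzero. The second group of equations
can be solved for the coefficients of $y_1,\dots,y_r$ in $F_1$. The first group
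can then be solved for the constant terms of the $F_j$. So the solutions form a
variety of the same dimension as the space of pairs $(F,z)$. Consequently, for
general $(F,z)$ there are only finitely many such solutions $(\eta,y,\lambda)$.
\end{say}

\begin{say}[Elimination]\label{elim}
We use the following facts about sparse resultants; see \cite{stu} and
\cite{som04}. Let $\Lambda_0,\dots,\Lambda_p\subset\Z^p$ be finite sets whose
differences generate $\Z^p$. Assume that for $j\le p$ the Minkowski sum of any
$j$ of them has dimension at least $j$. The systems with these supports that have
a root in $(\C^*)^p$ form a dense constructible subset of an irreducible
hypersurface. Its primitive integer equation $\Res$ is homogeneous in the $j$th
group of coefficients. The degree $\delta_j$ in this group is the mixed volume of
the convex hulls of the other supports. By \cite[Thm.~1.1]{som04} the
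coefficients of $\Res$ have absolute value at most
$\prod|\Lambda_j|^{\delta_j}$. The same number bounds the number of monomials, so
$$
\|\Res\|_1\le\prod_j|\Lambda_j|^{2\delta_j}.
$$
For $p=0$, $\Res$ is just the single coefficient.

Replace the left sides of $(*)$ by a system $G$ with independent indeterminate
coefficients. For $j\le k$, the polynomial $G_j(z,y)$ has exponents in $A_j'$.
If $k\le r$, there are also $G_{k+l}=\sum_j\lambda_jG_{lj}(z,y)$ for $l\le r$,
where $G_{lj}$ has exponents in $A'_j$. View these as polynomials in
$(y,\lambda)$. Their supports satisfy the above conditions because
$0,e_1,\dots,e_n\in A_j$. Each support has at most $kT\le T^2$ elements. By
(\ref{cayley}) the total degree of their resultant is at most
$$
k\binom r{k-1}V+r\binom{r-1}{k-1}V=(r+1)\binom r{k-1}V
\le(n+1)B(n)V\le\delta
$$
if $k\le r$, and at most $(r+1)V\le\delta$ if $k=r+1$. Hence
$\|\Res\|_1\le T^{4\delta}$.

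The resultant of $G$ is a polynomial in $z$ and in the coefficients of $G$.
Remove from it the largest monomial factor in $z$, and call the result $E(G,z)$.
Over $z\in(\C^*)^e$, the coefficients of $G$ as polynomials in $(y,\lambda)$ are
part of a linear coordinate system on the space of all $G$. Therefore $E$ is
irreducible. We claim that
$$
\deg_zE\le N.
$$
We may assume that $e\ge1$, so that $r\le n-1$. Take a general $G$ and a line in
$\C^e$ cut out by $e-1$ general affine equations. On this line $E(G,\cdot)$ has
$\deg_zE$ distinct zeros. The points of $\{E=0\}$ that do not come from a root
$(z,y,\lambda)$ of $G$ with nonzero coordinates lie in a subset of codimension
$2$ of the $(G,z)$-space. Our line misses this subset. So each zero gives a root
in the torus of the general square system formed by $G$ and the $e-1$ affine
equations. By \cite{ber}, the number of these roots is the mixed volume of the
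Newton polytopes. By (\ref{cayley}) it is at most $\binom r{k-1}V\le N$ if
$k\le r$, and at most $V$ if $k=r+1$. This proves the claim.
\end{say}

\begin{say}[End of the proof of (\ref{key})]\label{end}
Let $G(F,\eta)$ denote the system $(*)$. It is linear in $(F,\eta)$. Let $g$ be a
second system of the same shape as $G$, with indeterminate coefficients. Expand
the nonzero polynomial $E(G(F,\eta)+g,z)$ in the variables $g$. Let $E^*$ be its
homogeneous part of lowest degree, and let $D(F,z,\eta)$ be a nonzero coefficient
of $E^*$. Since the $z_l$ are distinct coordinates of $b$, we regard $D$ as an
element of $\Z[F,b,\eta]$. It satisfies (\ref{key}.2) by (\ref{elim}).

In $G(F,\eta)+g$, the coefficient of any monomial in $(y,\lambda)$ is a
polynomial in $(F,\eta,g,z)$ of norm at most $(d+1)T+1\le3dT$. Therefore
$\|D\|_1\le T^{4\delta}(3dT)^\delta$, which is (\ref{key}.3).

Now let $(F,b)$ be general, and use the type of a point where $\mu(F,b)$ is
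attained. By (\ref{crit}) this point gives an isolated complex solution
$(\eta,y,\lambda)$ of the square system $(*)$. Isolated solutions of square
systems persist under small perturbations. So, for any fixed $g$ and small $u$,
there are $\eta_u\to\eta$ such that
$$
E\bigl(G(F,\eta_u)+ug,\,z\bigr)=0.
$$
Divide by $u^{\deg_gE^*}$ and let $u\to0$. We see that $E^*$ vanishes at
$(F,z,\eta)$ for every $g$, hence $D(F,z,\eta)=0$. Thus (\ref{key}.1) holds for
general $(F,b)$. By continuity it holds for all $(F,b)$.\qed
\end{say}

We turn to the examples. They are chains as in (\ref{chain}), written in general
coordinates, whose first link is a function with very high contact with a curve.

\begin{say}[Proof of (\ref{sharp})]
Let $Y$ be the projective toric variety of $P_1+\dots+P_n$, and let
$\mathcal L_j$ be the line bundle on $Y$ given by $P_j$. The vertex $0$
corresponds to an open set $\C^n\subset Y$. For $2\le j\le n$ choose a general
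$z_j\in\Z[x]$ with exponents in $P_j$ and no constant term. Then
$t:=x_1,z_2,\dots,z_n$ are local coordinates at the origin. Let
$\Gamma\subset Y$ be defined by the sections $z_2,\dots,z_n$.

The origin is the only base point of these linear systems. Hence $\Gamma$ is a
generically reduced curve, and each of its components meets the torus. It is also
irreducible. Indeed, the $z_j$ with $P_j=\Delta$ cut out a linear subspace. If
$P_j\neq\Delta$, the linear system contains $x_1,\dots,x_n$ and a monomial of
degree at least $2$, so it defines a map with finite fibers on the torus. Thus
Bertini's irreducibility theorem \cite[Thm.~6.3]{jou}, which requires an image of
dimension at least $2$, applies to each remaining cut.

We have $\mathcal L_1\cdot\Gamma=M$ by \cite[\S5.4]{ful}, and the sections of
$\mathcal L_1$ embed $\C^n$. So they map $\Gamma$ birationally onto a curve of
degree $M$. Let $h(m)$ be the dimension of the space of restrictions to $\Gamma$
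of polynomials with exponents in $mP_1$. The Hilbert polynomial of the image
curve gives $h(m)\ge mM-O(1)$.

If all the $P_j$ equal $P$, one can be more precise. The graded ring spanned by
the lattice points of the polytopes $mP$ is Cohen--Macaulay. Its Hilbert series
is $\sum_{i=0}^nh_i^*u^i/(1-u)^{n+1}$, where $h_0^*=1$, $h_i^*\ge0$ and
$\sum h_i^*=M$ \cite[\S6.3]{bh}. So $z_2,\dots,z_n$ is a regular sequence. The
quotient is Cohen--Macaulay, generically reduced and irreducible, hence a domain.
Therefore, for $m\ge n$,
$$
h(m)=\sum_ih_i^*(m-i+1)\ge(m-n+1)M+n.
$$

By linear algebra there is an $s\in\Z[x]$ with exponents in $mP_1$ whose
restriction to $\Gamma$ vanishes at the origin to a finite order $o\ge h(m)-1$.
Doubling $s$ if necessary, we may assume that $\partial s/\partial z_2\neq1$ at
the origin. Set
$$
f_1:=z_2-s,\qquad f_j:=z_{j+1}-z_j^m\quad(1<j<n),\qquad f_n:=z_n^m.
$$
The exponents of $f_j$ lie in $mP_j$ as soon as $P_{j+1}\subset mP_j$. This holds
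for large $m$, and always if the polytopes are equal.

Near the origin, the equations $f_1=\dots=f_{n-1}=0$ define a smooth real arc
$\gamma(t)$. Along it $z_2$ has order $o$, so $f_n$ has order $L:=o\,m^{n-1}$.
Thus the origin is an isolated zero, and $L$ satisfies the stated bounds.

Finally, adjoin $1-Hx_1$. The new set $S$ misses a neighborhood of the origin
that does not depend on $H$. So at the point $\gamma(1/H)$ the function $\rho$ is
bounded below for large $H$, while $0<\Phi=O(H^{-L})$.\qed
\end{say}

The last proof turns the exponent into the value of a linear program.

\begin{say}[Proof of (\ref{nondeg})]
Put $\sigma=1$ in case (\ref{main}.1) and $\sigma=-1$ in case (\ref{main}.2). For
small $t>0$ choose, semi-algebraically in $t$, a point $x(t)$ that minimizes
$\Phi$ on $\|x\|=t^\sigma$. Let $L$ be the order of the Puiseux series
$\Phi(x(t))$. We have to show that $L\le V$, and we may assume that $L>0$.

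Let $K$ be the set of coordinates of $x(t)$ that are not identically zero. Replace
each $f_i$ by $f_i^K$, and omit those that become zero. Write
$x_l(t)=a_lt^{w_l}+\cdots$ with $a_l\ne0$ for $l\in K$. After renumbering,
$w_1=\min_lw_l=\sigma$. Let $J$ be the set of $i$ such that $f_i$ has a term of
$w$-weight less than $L$. Since $f_i\le\Phi$, we have $\ini_wf_i(a)\le0$ for
$i\in J$.

Let $\Pi$ be the rational polyhedron of all $(w',L')\in\R^K\times\R$ such that
\begin{enumerate}
\item $w'_1=\sigma$, $w'_l\ge w'_1$ for all $l$, and $L'\ge0$;
\item for $i\in J$, every term of $\ini_wf_i$ has the lowest $w'$-weight in $f_i$;
\item for $i\notin J$, every term of $f_i$ has $w'$-weight at least $L'$.
\end{enumerate}
It contains $(w,L)$.

We claim that $L'$ is bounded on $\Pi$. Take a rational point of $\Pi$, and let
$(w'',L'')$ be the midpoint between it and $(w,L)$. Then
$\ini_{w''}f_i=\ini_wf_i$ for $i\in J$. Substitute $x_l=t^{w''_l}u_l$ and divide
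each $f_i$, $i\in J$, by the lowest power of $t$. This gives polynomials in $u$
and a root of $t$ that reduce to $\ini_wf_i(u)$ at $t=0$. By nondegeneracy and the
implicit function theorem, there is a real arc $u(t)\to a$ along which $f_i=0$
for all $i\in J$ with $\ini_wf_i(a)=0$. Along this arc the other $f_i$ with
$i\in J$ are negative, and $f_i=O(t^{L''})$ for $i\notin J$. Since $\|x\|$ is
comparable to $t^\sigma$, (\ref{main}) gives $L''\le N$. This proves the claim.

The polyhedron $\Pi$ contains no line, so $L'$ attains its maximum
$L^*\ge L>0$ at a vertex. The vertex is the unique solution of $w_1'=\sigma$ and
of $|K|$ further equations
$$
\langle v_j,w'\rangle=\theta_jL',\qquad\theta_j\in\{0,1\}.
$$
Here each $v_j$ is a difference of two points of some $A_i\cap\Z^K$, because
$0,e_1,\dots,e_n\in A_i$. By Cramer's rule, $L^*$ is $\det(v_j)$ divided by a
nonzero integer. But $|\det(v_j)|$ is the mixed volume of the segments $[0,v_j]$.
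These are translates of segments in the polytopes $P_i\cap\R^K$, so this mixed
volume is at most $V$, as in (\ref{cayley}). Hence $L\le L^*\le V$.

The exponent $d^n$ is attained by (\ref{chain}) with $d_1=\dots=d_n=d$.\qed
\end{say}

\begin{thebibliography}{Gwo\'zdziewicz99}

\bibitem[Bernstein75]{ber} D. N. Bernstein, The number of roots of a system of
equations, Funct. Anal. Appl. 9 (1975) 183--185

\bibitem[BH93]{bh} W. Bruns and J. Herzog, Cohen--Macaulay rings, Cambridge
Univ. Press, 1993

\bibitem[BMN24]{bm} S. Basu and A. Mohammad-Nezhad, Improved effective
\L ojasiewicz inequality and applications, Forum Math. Sigma 12 (2024);
arXiv:2211.10034

\bibitem[Canny90]{can} J. Canny, Generalised characteristic polynomials,
J. Symbolic Comput. 9 (1990) 241--250

\bibitem[DHP14]{dhp} S. T. Dinh, H. V. H\`a and T. S. Pham, H\"older-type global
error bounds for non-degenerate polynomial systems, arXiv:1411.0859

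\bibitem[EMT10]{emt} I. Emiris, B. Mourrain and E. Tsigaridas, The DMM bound:
multivariate (aggregate) separation bounds, Proc. ISSAC 2010, 243--250

\bibitem[Fukui91]{fuk} T. Fukui, \L ojasiewicz type inequalities and Newton
diagrams, Proc. AMS 112 (1991) 1169--1183

\bibitem[Fulton93]{ful} W. Fulton, Introduction to toric varieties, Princeton
Univ. Press, 1993

\bibitem[Gwo\'zdziewicz99]{gwo} J. Gwo\'zdziewicz, The \L ojasiewicz exponent of
an analytic function at an isolated zero, Comment. Math. Helv. 74 (1999) 364--375

\bibitem[H\"ormander58]{hor} L. H\"ormander, On the division of distributions by
polynomials, Ark. Mat. 3 (1958) 555--568

\bibitem[Jouanolou83]{jou} J.-P. Jouanolou, Th\'eor\`emes de Bertini et
applications, Birkh\"auser, 1983

\bibitem[JPT13]{jpt} G. Jeronimo, D. Perrucci and E. Tsigaridas, On the minimum
of a polynomial function on a basic closed semialgebraic set and applications,
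SIAM J. Optim. 23 (2013) 241--255

\bibitem[Khovanskii77]{kho} A. G. Khovanskii, Newton polyhedra and toroidal
varieties, Funct. Anal. Appl. 11 (1977) 289--296

\bibitem[Koll\'ar99]{kol} J. Koll\'ar, An effective \L ojasiewicz inequality for
real polynomials, Period. Math. Hungar. 38 (1999) 213--221; arXiv:math/9904161

\bibitem[KS14]{ks} K. Kurdyka and S. Spodzieja, Separation of real algebraic sets
and the \L ojasiewicz exponent, Proc. AMS 142 (2014) 3089--3102

\bibitem[LMP15]{lmp} G. Li, B. S. Mordukhovich and T. S. Pham, New fractional
error bounds for polynomial systems with applications to H\"olderian stability in
optimization and spectral theory of tensors, Math. Program. 153 (2015) 333--362

\bibitem[LMR23]{lmr} J. Lindberg, L. Monin and K. Rose, The algebraic degree of
sparse polynomial optimization, arXiv:2308.07765

\bibitem[\L ojasiewicz59]{loj} S. \L ojasiewicz, Sur le probl\`eme de la
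division, Studia Math. 18 (1959) 87--136

\bibitem[Solern\'o91]{sol} P. Solern\'o, Effective \L ojasiewicz inequalities in
semialgebraic geometry, Appl. Algebra Engrg. Comm. Comput. 2 (1991) 2--14

\bibitem[Sombra99]{som99} M. Sombra, A sparse effective Nullstellensatz, Adv.
Appl. Math. 22 (1999) 271--295

\bibitem[Sombra04]{som04} M. Sombra, The height of the mixed sparse resultant,
Amer. J. Math. 126 (2004) 1253--1260

\bibitem[Sturmfels94]{stu} B. Sturmfels, On the Newton polytope of the resultant,
J. Algebraic Combin. 3 (1994) 207--236

\end{thebibliography}
\end{document}
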